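\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\Y}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
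\newcommand{\wstar}{\overset{\ast}{\rightharpoonup}}
\newcommand{\step}[2]{\smallskip\textit{\underline{Step #1}: #2.}}

\title[Von K\'arm\'an rod dynamics without defect]{Unconditional Dimension Reduction for Time-Dependent von K\'arm\'an Rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study three-dimensional nonlinear elastodynamics for a thin clamped rod in the von K\'arm\'an regime. Cianci and Schmidt obtained limiting equations with additional terms, which they removed under a bound on the torsional velocity. We show that these terms always vanish. The limit is the unique, energy conserving solution of an explicit extensible beam equation, and we give a rate of convergence for all data with the critical energy scaling. The stored energy may blow up under compression, and the result holds for dissipative measure-valued solutions, which we prove to exist. For regular limits and well-prepared data we find the exact order of the error in the energy norm.
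\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the motion of a clamped elastic rod $(0,L)\times hS$ whose energy is of order $h^6$, observed over times of order $h^{-1}$. In this von K\'arm\'an regime the deflection is comparable to the thickness $h$, and both bending and stretching survive as $h\to0$. Our aim is to identify the limiting dynamics from the energy bound alone.

The static theory was derived by $\Gamma$-convergence in \cite{MM}. Convergence of equilibria is proved in \cite{BPV} and, for energies with physical growth, in \cite{DM}. The latter work follows \cite{MS} in using Ball's spatial form of the equilibrium equations \cite{Ball02}. The dynamic problem was treated for plates in \cite{AMM}. For rods at lower energies, where the limit is linear, \cite{AA1,AA2} give existence and error estimates for well-prepared strong solutions.

The work closest to ours is that of Cianci and Schmidt \cite[Theorem 2.3]{CS}. They assume that $DW$ grows linearly, where $W$ is the stored energy, and that weak solutions with an energy inequality exist. They prove that subsequences converge to a solution of the von K\'arm\'an rod equations with three additional terms $\rho_2,\rho_3,\sigma$. These terms account for fast torsional vibrations. They are shown to vanish if the torsional velocity satisfies an extra bound, and are otherwise undetermined. We improve this theorem as follows.
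\begin{itemize}
\item The terms $\rho_2,\rho_3,\sigma$ vanish without any assumption on the torsional velocity. For every anisotropic material and every cross section the deflection solves the beam equation of Woinowsky-Krieger \cite{WK}. The limit is therefore determined by its initial data and obeys an exact energy balance.
\item The deflection converges at the rate $h^{1/2}$ if $W$ is $C^3$ near $\SO$. The three-dimensional data need not be well prepared.
\item Linear growth of $DW$ is replaced by Ball's condition, which allows $W(F)\to\infty$ as $\det F\to0$.
\item Existence of weak solutions is not assumed. We work in a larger class of solutions, and show that it is nonempty for all data if $W$ is $C^1$ where it is finite.
\item If the initial energies converge to that of the limit, then velocities and strains converge strongly. For regular limits and suitable data the error is exactly of order $h^{1/2}$, unless the material has no Poisson effect.
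\end{itemize}

The proof uses the balance of momentum in spatial form, where the stress is symmetric. Rotations of the cross sections, however fast, are then not seen by the stress term. We build a single test function from the classical polynomial solution for the pure bending of an anisotropic bar \cite{Lekh}. It yields a closed equation for the deflection with an explicit error. We conclude by duality with a frequency cut-off, a device familiar from the homogenization of wave equations (cp.\ \cite{LS}). Our notion of solution and the relative energy argument are modelled on \cite{DST,KS,FGSW}. Measure-valued solutions for nonconvex energies of polynomial growth on the torus are constructed in \cite{KV}.

Two questions are not settled here. We do not prove that the three-dimensional problem has weak solutions in the usual sense. We also do not claim that the rate $h^{1/2}$ is optimal for the deflection in $L^2$; optimality is proved for the energy norm.

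\subsection*{Notations}
We write $x=(x_1,\hat x)$ and label the components of vectors in $\R^2$ by $2,3$. For $z,m\in\R^2$ we set $z^\perp=(0,-z_3,z_2)^T$ and $z\wedge m=z_2m_3-z_3m_2$. Dots are time derivatives, and primes are derivatives along the rod. The product and the norm of $L^2(I)$, $I=(0,L)$, are $(\cdot,\cdot)$ and $\|\cdot\|$. The matrix with columns $c_1,c_2,c_3$ is $(c_1|c_2|c_3)$, and $D_hy=(\partial_1y|h^{-1}\partial_2y|h^{-1}\partial_3y)$, with corresponding divergence $\dive_h$. For $a\in\R^2$ and $w\in\R$, $\mathbb A(a,w)$ is the skew matrix with first column $(0,a)$ and $(3,2)$ entry $w$. Constants $c,C>0$ do not depend on $h$ or $t$. Except in the existence theorem, $h$ is assumed to be small.

\section{Formulation of the problem}

Let $S\subset\R^2$ be a bounded Lipschitz domain with
\begin{equation}\label{S}
|S|=1,\qquad \int_S\hat x\,d\hat x=0,\qquad \int_S\hat x\otimes\hat x\,d\hat x=J=\operatorname{diag}(J_2,J_3),
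\end{equation}
and let $\Omega=I\times S$. We make the following assumptions on $W\colon\R^{3\times3}\to[0,\infty]$.
\begin{itemize}
\item[(W1)] $W(Id)=0$, and $W(RF)=W(F)$ for all $R\in\SO$.
\item[(W2)] $W(F)\ge c_0\dist^2(F,\SO)$ with $c_0>0$.
\item[(W3)] $W$ is continuous as a map into $[0,\infty]$, differentiable on $\{W<\infty\}$, and $C^2$ near $\SO$.
\item[(W4)] $\tau(F):=DW(F)F^T$ satisfies $|\tau|\le C(1+W)$ on $\{W<\infty\}$.
\end{itemize}
By (W1) the Kirchhoff stress $\tau$ is symmetric. Condition (W4) is taken from \cite{Ball02}. In view of (W2), it is implied by the hypothesis of \cite{CS} that $W$ is finite and
\begin{equation}\label{lin}
|DW(F)|\le C(1+|F|).
\end{equation}
We set $\cL=D^2W(Id)$ and
\[
\eps_h:=h+\sup_{|G|\le h}|D^2W(Id+G)-\cL|.
\]
Then $\eps_h\to0$, and $\eps_h\le Ch$ if $W$ is $C^3$ near $\SO$. The map $\cL$ vanishes on skew matrices and is positive definite on symmetric ones. Hence there are a unique $\Y>0$ and a unique symmetric matrix $K$ with
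\begin{equation}\label{K}
\cL K=\Y\,e_1\otimes e_1,\qquad K=\begin{pmatrix}1&b^T\\ b&\hat K\end{pmatrix},\quad b\in\R^2 .
\end{equation}
Here $\Y$ is Young's modulus. For an isotropic material $b=0$, and $-\hat K$ is Poisson's ratio times the identity.

With space and time rescaled as in \cite{CS}, the problem reads
\begin{equation}\label{3d}
\begin{gathered}
h^2\ddot y-\dive_hDW(D_hy)=h^3(0,f)\quad\text{in }(0,T)\times\Omega,\\
y=(x_1,h\hat x)\ \text{ for }x_1\in\{0,L\},\qquad y(0)=y^h_P,\qquad \dot y(0)=y_S^h,
\end{gathered}
\end{equation}
with zero traction on $I\times\partial S$. We assume that $f\in L^2((0,T)\times I;\R^2)$, that $y^h_P\in H^1(\Omega;\R^3)$ satisfies the boundary condition, that $y_S^h\in L^2(\Omega;\R^3)$, and that
\begin{equation}\label{E0}
\cE^h_0:=\frac1{h^4}\int_\Omega\Big(\frac{h^2}2|y^h_S|^2+W(D_hy^h_P)\Big)dx\le C.
\end{equation}
Following \cite{MM,CS}, we associate with $y=y^h$ the functions $U=y-(x_1,h\hat x)$ and
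\[
u^h=\frac1{h^2}\int_SU_1\,d\hat x,\qquad v^h=\frac1h\int_S\hat U\,d\hat x,\qquad w^h=\frac1{h^2(J_2+J_3)}\int_S\hat x^\perp\cdot U\,d\hat x .
\]
We put $v^{P,h}=h^{-1}\int_S\hat y^h_P$ and $v^{S,h}=h^{-1}\int_S\hat y^h_S$. The symbols $\dot y(0)$ and $\dot v^h(0)$ always stand for $y_S^h$ and $v^{S,h}$.

\begin{definition}\label{def}
Let $y\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$ satisfy the boundary condition in \eqref{3d} and $y(0)=y_P^h$. Let $(\nu_{t,x})$ be a measurable family of probability measures on $\R^{3\times3}$ with barycenter $D_hy$, and write $\langle g\rangle=\int g(F)\,d\nu_{t,x}(F)$. Let $0\le\cD\in L^\infty(0,T)$. We call $(y,\nu,\cD)$ a \emph{dissipative solution} with constant $\kappa$ if the following conditions hold.

(a) For a.e.\ $s$,
\[
\cE^h(s):=\frac1{h^4}\Big(\int_\Omega\Big(\frac{h^2}2|\dot y|^2+\langle W\rangle\Big)dx+\cD\Big)(s)\le\cE^h_0+\int_0^s(f,\dot v^h)\,dt .
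\]

(b) Let $\phi\in C^1([0,T]\times\R^3;\R^3)$ be bounded, with bounded derivatives, and let $\phi(t,Y)=0$ for $Y_1\in\{0,L\}$. Then for a.e.\ $s$,
\begin{multline*}
\bigg|\Big[h^2\!\int_\Omega\dot y\cdot\phi\,dx\Big]_0^s-\int_0^s\!\!\int_\Omega\Big(h^2\dot y\cdot(\dot\phi+D\phi\,\dot y)-\langle\tau\rangle:D\phi+h^3f\cdot\hat\phi\Big)dx\,dt\bigg|\\
\le\kappa\int_0^s\cD(t)\|D\phi(t)\|_{L^\infty}\,dt,
\end{multline*}
where on the left $\phi$ and its derivatives are evaluated at $(t,y(t,x))$.

(c) For a.e.\ $t$, $\int_\Omega\langle|F-D_hy|^2\rangle\,dx\le\kappa\big(\int_\Omega\langle W\rangle\,dx+\cD\big)$.
\end{definition}

\begin{remark}
Assume \eqref{lin}. A weak solution in the sense of \cite{CS} attains its initial data weakly, satisfies (a) with $\nu=\delta_{D_hy}$ and $\cD=0$, and satisfies
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\big(h^2\dot y\cdot\dot\psi-DW(D_hy):D_h\psi+h^3f\cdot\hat\psi\big)\,dx\,dt=0
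\end{equation}
for all $\psi\in H^1((0,T)\times\Omega;\R^3)$ vanishing for $t\in\{0,T\}$ and for $x_1\in\{0,L\}$. Taking $\psi=\phi(t,y)$ times a cut-off in time gives (b), and (c) is trivial. So every such weak solution is a dissipative solution. In general, (c) is a rigidity property of measures generated by gradients.
\end{remark}

The limiting problem for $v=(v_2,v_3)$ is
\begin{equation}\label{beam}
\begin{gathered}
\ddot v+\Y Jv''''-N(v)v''=f,\qquad N(v):=\frac{\Y}{2L}\|v'\|^2,\\
v=v'=0\ \text{ on }\partial I,\qquad v(0)=v^P,\qquad\dot v(0)=v^S .
\end{gathered}
\end{equation}
For $v^P\in H^2_0(I;\R^2)$ and $v^S\in L^2(I;\R^2)$ it has a unique solution in $C([0,T];H^2_0)\cap C^1([0,T];L^2)$, see Lemma~\ref{wp}. In terms of $v$ we define
\begin{equation}\label{uw}
\begin{gathered}
r=\frac{\|v'\|^2}{2L},\qquad g=r-\hat x\cdot v'',\qquad E=\Y g\,e_1\otimes e_1,\\
u=\int_0^{x_1}\Big(r-\frac{|v'|^2}2\Big),\qquad w=b\wedge v',\qquad A=\mathbb A(v',w).
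\end{gathered}
\end{equation}
The solution satisfies the energy balance
\begin{equation}\label{bal}
\cE(s):=\frac12\|\dot v(s)\|^2+\frac\Y2\int_\Omega g(s)^2\,dx=\cE(0)+\int_0^s(f,\dot v)\,dt .
\end{equation}
We measure the distance between the data by
\[
d_h:=\|v^{P,h}-v^P\|+\|v^{S,h}-v^S\|_{H^{-2}}.
\]

\begin{theorem}\label{main}
Assume \eqref{S}, \textup{(W1)--(W4)} and \eqref{E0}. Let $(y^h,\nu^h,\cD^h)$ be dissipative solutions with a common constant $\kappa$, and let $v$ solve \eqref{beam}. Then
\begin{equation}\label{rate}
\sup_{0\le t\le T}\big(\|v^h-v\|+\|(v^h-v)'\|^2\big)\le C\big(\eps_h^{1/2}+d_h\big).
\end{equation}
If $d_h\to0$, then the following hold without passing to a subsequence.
\begin{itemize}
\item[(i)] $y^h\to(x_1,0,0)$ in $L^\infty(0,T;H^1)$, and $\dot v^h\wstar\dot v$ in $L^\infty(0,T;L^2)$.
\item[(ii)] $u^h\wstar u$ and $w^h\wstar w$ in $L^\infty(0,T;H^1_0)$.
\item[(iii)] $h^{-1}(D_hy^h-Id)\wstar A$ in $L^\infty(0,T;L^2)$, and $h^{-2}\langle\tau\rangle\rightharpoonup E$ in $L^1((0,T)\times\Omega)$.
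\item[(iv)] If \eqref{lin} holds and the $y^h$ are weak solutions, then
\[
B^h:=\frac1{h^3}\int_S\big(Id-(D_hy^h)^T\big)d\hat x\int_SDW(D_hy^h)\,d\hat x\ \rightharpoonup\ A\int_SE\,d\hat x
\]
in $L^2(0,T;L^1(I))$.
\end{itemize}
\end{theorem}

\begin{remark}
By Lemma~\ref{kin} below, every sequence $h\to0$ has a subsequence along which $d_h\to0$ for some $v^P\in H^2_0$ and $v^S\in L^2$. The terms $\rho_2,\rho_3,\sigma$ of \cite{CS} are linear combinations of entries of $\lim B^h-A\int_SE$, so they vanish by (iv). Moreover $\int_SE_{11}=N(v)$, $\int_S\hat xE_{11}=-\Y Jv''$, and the torque of $E$ is zero. Thus $(u,v,w)$ solves the limiting system of \cite{CS} without additional terms.
\end{remark}

To describe strong convergence, let $\se^h(F)=h^{-2}(\sqrt{F^TF}-Id)$ be the rescaled nonlinear strain, and set
\[
\cR^h=\int_\Omega\Big(|h^{-1}\dot y^h-(0,\dot v)|^2+\big\langle|\se^h-gK|^2\big\rangle\Big)dx+\frac{\cD^h}{h^4},\qquad\Delta_h=\cE^h_0-\cE(0).
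\]

\begin{theorem}\label{energy}
Under the assumptions of Theorem~\ref{main} the following hold.
\begin{itemize}
\item[(i)] If $d_h\to0$, then $\limsup_h\esssup_t\cR^h\le C\limsup_h\Delta_h$.
\item[(ii)] If $v\in C^2([0,T];H^4)$, then $\esssup_t\cR^h\le C(\eps_h+d_h+\max\{\Delta_h,0\})$. For every such $v$ there are data with $d_h+|\Delta_h|\le C\eps_h$.
\item[(iii)] If $v\in C^2([0,T];H^4)$ and $\hat K\ne0$, then, whatever the data,
\[
\cR^h(t)^{1/2}\ge c\,h^{1/2}\|v'(t)\|^2-Ch\quad\text{for a.e.\ }t.
\]
\end{itemize}
\end{theorem}

So if $W$ is $C^3$ near $\SO$, the bound $\cR^h\le Ch$ given by (ii) cannot be improved. Our last result shows that solutions are available for all data.

\begin{theorem}\label{exist}
Assume \textup{(W1)--(W4)} and let $W$ be $C^1$ on $\{W<\infty\}$. There is $\kappa=\kappa(W)$ such that, for all $h,T>0$ and all data with $\cE_0^h<\infty$, problem \eqref{3d} has a dissipative solution with constant $\kappa$.
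\end{theorem}

\section{Approximation and Compactness Results}

This section collects estimates that follow from conditions (a) and (c) alone. We drop the index $h$ on $y$, $\nu$ and $\cD$. Gronwall's lemma gives $\cE^h\le C$. By (W2) and (c), $\|\dist(D_hy,\SO)\|_{L^2}\le Ch^2$. For a.e.\ fixed $t$, Lemma~\ref{rig} therefore provides $R\colon I\to\SO$ such that $\tilde A:=h^{-1}(R-Id)$ and $\Gamma(F):=h^{-2}(R^TF-Id)$ satisfy
\begin{equation}\label{R}
\|\tilde A\|_{L^\infty}\le C,\qquad\|D_hy-R\|_{L^2}\le Ch^2,\qquad\int_\Omega\langle|\Gamma|^2\rangle\,dx\le C .
\end{equation}
The last bound uses (c) once more. We introduce the following quantities, none of which involves $R$:
\begin{gather*}
a^h=-\frac1{h^2}J^{-1}\int_S\hat x\,U_1\,d\hat x,\qquad A^h=\mathbb A(a^h,w^h),\qquad G^h=\frac{\sym D_hU}{h^2}-\frac{(A^h)^2}2,\\
\zeta^h=\frac{U-h(0,v^h)}{h^2},\qquad\beta^h=\frac{U-(h^2u^h,hv^h)-h^2A^h(0,\hat x)}{h^3}.
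\end{gather*}
The functions $u^h,v^h,A^h$ vanish on $\partial I$, and \eqref{S} gives
\begin{equation}\label{mom}
\int_\Omega G^h_{11}\,dx=\frac12\|a^h\|^2,\qquad\int_S\hat x\,G^h_{11}\,d\hat x=-J(a^h)' .
\end{equation}

\begin{lemma}\label{kin}
For a.e.\ $t$ we have $h^{-1}\|\dot y\|_{L^2}+\|\dot v^h\|+h\|\dot A^h\|\le C$ and
\begin{gather}
\|(u^h,v^h,A^h)\|_{H^1}+\|G^h\|_{L^2}+\|\zeta^h\|_{H^1(\Omega)}+\|\beta^h\|_{L^2(I;H^1(S))}\le C,\label{k1}\\
\|h^{-1}D_hU-A^h\|_{L^2}+\|(v^h)'-a^h\|+\|G^h-\sym\langle\Gamma\rangle\|_{L^2}\le Ch.\label{k2}
\end{gather}
Moreover, there is $\tilde v^h\in H^2_0$ with $\|\tilde v^h\|_{H^2}\le C$ and $\|\tilde v^h-v^h\|_{H^1}\le Ch$. Apart from the bounds on time derivatives, the same statements hold for $y^h_P$.
\end{lemma}

\begin{proof}
The bounds on the time derivatives follow from $\cE^h\le C$. Since $R$ is independent of $\hat x$, \eqref{S} allows us to replace $\partial_1U$ by $\partial_1y-Re_1$ in the formula for $(A^h)'$. Hence $\|A^h\|_{H^1}\le C$. Poincar\'e's inequality on $S$ and \eqref{R} give
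\[
\Big\|h^{-2}\Big(U-\int_SU\Big)-\tilde A(0,\hat x)\Big\|_{L^2(I;H^1(S))}\le Ch .
\]
We take first moments in $\hat x$ and use that $\sym\tilde A=-\frac h2\tilde A^T\tilde A=O(h)$. This yields $\|A^h-\tilde A\|\le Ch$. The bound on $\beta^h$ and the first two bounds in \eqref{k2} follow. The third follows from
\[
h^{-2}\sym D_hU=-\tfrac12\tilde A^T\tilde A+\sym(R\langle\Gamma\rangle),
\]
because $A^h$ and $\tilde A$ are uniformly bounded and $R=Id+O(h)$. In particular $G^h$ is bounded in $L^2$, and $u^h,v^h$ are bounded in $H^1$. The derivatives
\[
\partial_1\zeta^h_1=G^h_{11}-\tfrac12|a^h|^2,\qquad\partial_1\hat\zeta^h=h^{-2}\Big(\partial_1\hat y-\int_S\partial_1\hat y\Big),\qquad\partial_k\zeta^h=h^{-1}D_hUe_k
\]
($k=2,3$) are bounded in $L^2$, and $\zeta^h=0$ at the ends. This proves \eqref{k1}.

Finally, $|\int_Ia^h|=|\int_I(a^h-(v^h)')|\le Ch$. So we may take $\tilde v^h=\int_0^{x_1}(a^h-\varrho\int_Ia^h)$, with a fixed $\varrho\in C_c^\infty(I)$ of integral one. The same proof applies to $y^h_P$ with $\nu=\delta_{D_hy^h_P}$.
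\end{proof}

Let $\cG=\cG(t)=\{x\in\Omega:|\zeta^h|\le1/h\}$. Since $H^1(\Omega)\subset L^6(\Omega)$, we have $|\Omega\setminus\cG|\le Ch^6$. There is a constant $M$ such that on $\cG$
\begin{equation}\label{good}
|y_1-x_1|\le h,\qquad \hat y/h=\hat x+v^h+h\hat\zeta^h,\qquad|\hat y/h|<M .
\end{equation}

\begin{lemma}\label{stress}
For a.e.\ $t$ and every measurable $\Omega'\subset\Omega$,
\begin{gather}
\|h^{-2}\langle\tau\rangle-\cL G^h\|_{L^1}\le C\eps_h,\qquad\int_{\Omega\setminus\cG}h^{-2}|\langle\tau\rangle|\,dx\le Ch^2,\label{s1}\\
\int_{\Omega'}|\langle\se^h\rangle-G^h|\,dx\le C\big(h|\Omega'|^{1/2}+h^2\big).\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
By (W3) near $\SO$ and (W4) away from it, $|\tau|\le C(\dist(\cdot,\SO)+W)$. Therefore
\[
h^{-2}|\tau|\le C(|\Gamma|+h^{-2}W).
\]
This gives the second bound in \eqref{s1}. If $|\Gamma|\le1/h$, then $\tau(F)=R\,\tau(Id+h^2\Gamma)R^T$ and Taylor's formula yield $|h^{-2}\tau-\cL\Gamma|\le C\eps_h|\Gamma|$. If $|\Gamma|>1/h$, then $|h^{-2}\tau-\cL\Gamma|\le C(h|\Gamma|^2+h^{-2}W)$. Integrating and using \eqref{R} and \eqref{k2}, we obtain the first bound.

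Finally, $|\se^h-\sym\Gamma|\le Ch^2|\Gamma|^2$. This follows from Taylor's formula if $h^2|\Gamma|$ is small, and from $|\se^h|\le|\Gamma|$ otherwise. Together with \eqref{k2} it gives \eqref{s2}.
\end{proof}

\section{Proof of the main theorem}

We begin with the solution of the pure bending problem. For $p\in\R$ and $m,z\in\R^2$ let
\[
\beta_{p,m}(z)=\Big((2p-z\cdot m)\,b\cdot z,\ (p-z\cdot m)\hat Kz+\tfrac12(\hat Kz\cdot z)\,m\Big)\in\R^3 .
\]
Since $(b\wedge m)z^\perp=(0,(b\cdot z)m-(z\cdot m)b)$, differentiation gives
\begin{equation}\label{bend}
\sym\big((p-z\cdot m)e_1+(b\wedge m)z^\perp\,\big|\,\partial_2\beta_{p,m}\,\big|\,\partial_3\beta_{p,m}\big)=(p-z\cdot m)K .
\end{equation}

Let $\cA\varphi=\Y J\varphi''''$. This is a positive self-adjoint operator in $L^2(I;\R^2)$ with domain $X=H^4\cap H^2_0$. For $\varphi\in C^1([0,T];X)$ we put
\begin{gather*}
\|\varphi\|_*=\sup_t\big(\|\varphi\|_{H^4}+\|\dot\varphi\|_{H^2}+h\|\dot\varphi\|_{H^4}\big),\\
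\ell(t)=|\varphi''(t,0)|+|\varphi''(t,L)|+\|\varphi(t)\|_{H^2}.
\end{gather*}
Let $\Lambda_h=\{x\in\Omega:\dist(x_1,\partial I)\le2h\}$. We fix $\chi\in C_c^\infty(\R^2;\R^2)$ with $\chi(z)=z$ for $|z|\le M$. We also fix a smooth $\theta_h\colon\R\to[0,1]$ with $\theta_h=0$ on $\partial I$, $\theta_h=1$ at distance at least $h$ from $\partial I$, and $|\theta_h'|\le C/h$.

\begin{proposition}\label{key}
For every $\varphi\in C^1([0,T];X)$ and a.e.\ $s$,
\begin{multline}\label{keyest}
\bigg|\big[(\dot v^h,\varphi)\big]_0^s-\int_0^s\Big((\dot v^h,\dot\varphi)-(v^h,\cA\varphi)+N(v^h)(v^h,\varphi'')+(f,\varphi)\Big)dt\bigg|\\
\le C\eps_h\|\varphi\|_*+C\int_0^s\ell(t)\int_{\Lambda_h}|G^h|\,dx\,dt ,
\end{multline}
where $C$ does not depend on $\varphi$.
\end{proposition}

\begin{proof}
We normalize $\|\varphi\|_*=1$. We extend $\varphi$ to $\R$, with compact support, by a linear operator that is bounded in $H^2$ and in $H^4$. Then $\varphi$ is bounded in $C^3$, $\dot\varphi$ is bounded in $C^1$, and $|\dot\varphi''|\le C/h$.

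\step{1}{the test function}
Extend $v^h$ by zero in $x_1$ and constantly in $t$, and let $\bar v$ be its mollification at scale $h$ in both variables. By Lemma~\ref{kin},
\[
\|\bar v-v^h\|\le Ch,\qquad|\bar v|+|\bar v'|+\|\dot{\bar v}\|_{L^2(\R)}\le C,\qquad|\dot{\bar v}|\le Ch^{-1/2}.
\]
For the bound on $\bar v'$, note that $(v^h)'$ is a bounded function plus a term of order $h$ in $L^2$. Fix $\vartheta\in C_c^\infty(\R)$ equal to $1$ on $[-1,L+1]$, and set
\[
\lambda(t)=\frac1L(\bar v,\varphi''),\qquad\eta(t,Y_1)=\int_0^{Y_1}(\bar v\cdot\varphi''-\lambda\vartheta).
\]
Then $\eta=0$ on $\partial I$ and $|\lambda|\le C\ell$. Moreover, $|\eta|+|\eta'|+|\eta''|+|\dot\eta|+h|\dot\eta'|\le C$. With $Z=h\chi(\hat Y/h)$, and with $\varphi,\eta,\theta_h$ evaluated at $Y_1$, we define
\[
\phi=\phi^0+\theta_h\phi^1,\qquad\phi^0=(h\eta-Z\cdot\varphi',\varphi)+(b\wedge\varphi')Z^\perp,\qquad\phi^1=\beta_{h\eta',\varphi''}(Z).
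\]
This function is admissible in Definition~\ref{def}(b). Since $|Z|\le Ch$,
\begin{equation}\label{phib}
|D\phi|\le C,\qquad|\phi-(0,\varphi)|+|\dot\phi-(0,\dot\varphi)|\le Ch,\qquad|\partial_1\phi^1|\le Ch^2 .
\end{equation}

\step{2}{the symmetric gradient}
For $|\hat Y|<Mh$ we have $Z=\hat Y$. Put $\gamma=h\eta'-\hat Y\cdot\varphi''$. Then
\[
D\phi^0=\mathbb A(\varphi',b\wedge\varphi')+\big(\gamma e_1+(b\wedge\varphi'')\hat Y^\perp\,|\,0\,|\,0\big).
\]
Hence \eqref{bend} gives
\[
\sym D\phi=\gamma K+\sym\big(\theta_h\partial_1\phi^1+\theta_h'\phi^1\,\big|\,(\theta_h-1)\partial_2\phi^1\,\big|\,(\theta_h-1)\partial_3\phi^1\big).
\]
The terms containing $\theta_h'$ or $\theta_h-1$ vanish unless $\dist(Y_1,\partial I)\le h$. There $|\varphi''|+|\eta'|\le C(\ell+h)$, so these terms are bounded by $Ch(\ell+h)$.

Now let $Y=y(t,x)$ with $x\in\cG$. By \eqref{good} and the definition of $\eta$,
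\[
\gamma/h=-\hat x\cdot\varphi''(x_1)-\lambda+(\bar v-v^h)\cdot\varphi''(x_1)+O(h+h|\zeta^h|).
\]
We conclude that on $\cG$
\begin{equation}\label{symphi}
\big|h^{-1}\sym D\phi(t,y)+(\hat x\cdot\varphi''+\lambda)K\big|\le C\big(h+h|\zeta^h|+|\bar v-v^h|\big)+C\ell\,\mathbf 1_{\Lambda_h}.
\end{equation}
In particular, $h^{-1}\sym D\phi(t,y)$ is bounded on $\cG$.

\step{3}{the balance of momentum}
We divide (b) by $h^3$. The right-hand side and the term that is quadratic in $\dot y$ are $O(h)$. By \eqref{phib} and $\|y_1-x_1\|_{L^2}\le Ch^2$, the other inertial terms and the force term agree with those in \eqref{keyest} up to $O(h)$.

It remains to treat the stress. By \eqref{s1}, the set $\Omega\setminus\cG$ contributes $O(h)$. On $\cG$ we use the symmetry of $\tau$, then \eqref{s1} and \eqref{symphi}, and finally the identity $\cL G^h:K=\Y G^h_{11}$. The first term on the right of \eqref{symphi} is $O(h)$ in $L^2$. Therefore
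\[
-\frac1{h^3}\int_\Omega\langle\tau\rangle:D\phi\,dx=\Y\int_\Omega G^h_{11}(\hat x\cdot\varphi''+\lambda)\,dx+O\Big(\eps_h+\ell\int_{\Lambda_h}|G^h|\Big).
\]
By \eqref{mom}, the main term equals $\Y(Ja^h,\varphi''')+\frac\Y2\|a^h\|^2\lambda$. We replace $a^h$ by $(v^h)'$ and $\bar v$ by $v^h$, at a cost $O(h)$, and integrate by parts. The result is $-(v^h,\cA\varphi)+N(v^h)(v^h,\varphi'')$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $q=v^h-v$. For $v$ the left-hand side of \eqref{keyest} is zero. Hence, for a.e.\ $s$,
\begin{multline}\label{diff}
\bigg|\big[(\dot q,\varphi)\big]_0^s-\int_0^s\Big((\dot q,\dot\varphi)-(q,\cA\varphi)+\big(N(v^h)v^h-N(v)v,\varphi''\big)\Big)dt\bigg|\\
\le C\eps_h\|\varphi\|_*+C\int_0^s\ell\int_{\Lambda_h}|G^h|\,dx\,dt .
\end{multline}

\step{1}{proof of \eqref{rate} and (i)}
Since $(q',(v^h\pm v)')=-(q,(\tilde v^h\pm v)'')+O(h)$, we have
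\begin{equation}\label{interp}
|N(v^h)-N(v)|+\|q'\|^2\le C(\|q\|+h).
\end{equation}
Let $\omega=\eps_h^{-1/2}$, and let $\Pi$ be the spectral projection of $\cA^{1/2}$ onto $[0,\omega]$. Fix $s\in(0,T]$ and $\psi=\Pi\psi$ with $\|\psi\|=1$. We choose
\[
\varphi(t)=\cA^{-1/2}\sin\big((s-t)\cA^{1/2}\big)\psi .
\]
Then $\ddot\varphi=-\cA\varphi$, $\varphi(s)=0$, $\dot\varphi(s)=-\psi$ and $\|\varphi\|_{H^2}+\|\dot\varphi\|\le C$. Moreover, $\|\varphi\|_*\le C(\omega+h\omega^2)\le C\omega$. Lemma~\ref{hidden} gives $\int_0^T\ell\,dt\le C$, and $\int_{\Lambda_h}|G^h|\le Ch^{1/2}$ by \eqref{k1}. So the right-hand side of \eqref{diff} is at most $C\eps_h^{1/2}$.

We apply \eqref{diff} at times tending to $s$, so that the upper boundary term disappears. The first two terms under the integral add up to $\frac d{dt}(q,\dot\varphi)$. Taking the supremum over $\psi$ and using \eqref{interp}, we obtain
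\[
\|\Pi q(s)\|\le C\Big(\eps_h^{1/2}+d_h+\int_0^s\|q\|\,dt\Big).
\]
On the other hand, for a.e.\ $s$,
\[
\|q-\Pi q\|\le\omega^{-1}\|\cA^{1/2}(\tilde v^h-v)\|+Ch\le C\eps_h^{1/2}.
\]
Gronwall's lemma and \eqref{interp} give \eqref{rate} for a.e.\ $t$, and then for all $t$ by weak continuity.

From now on let $d_h\to0$. Then (i) follows from \eqref{rate} and Lemma~\ref{kin}. Moreover, $a^h\to v'$ in $L^\infty(0,T;L^2)$, and $v^h\to v$ uniformly.

\step{2}{the form of the limiting strain}
Along a subsequence, $u^h,w^h,G^h$ have weak* limits $u_0,w_0,G$ in the spaces given by \eqref{k1}. For $\xi,\eta\in L^2(0,T;H^1_0)$ and $\beta\in L^2((0,T)\times I;H^1(S;\R^3))$ write
\[
H[\xi,\eta,\beta]=\sym\big(\xi'e_1+\eta'\hat x^\perp\,|\,\partial_2\beta\,|\,\partial_3\beta\big).
\]
By the definition of $\beta^h$,
\[
G^h=\Big(\frac{|a^h|^2}2-\hat x\cdot(a^h)'\Big)e_1\otimes e_1+H[u^h,w^h,\beta^h]+h\sym(\partial_1\beta^h\otimes e_1)+C^h,
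\]
where
\[
C^h=h^{-1}\sym\big((0,(v^h)'-a^h)\otimes e_1\big)-\tfrac12\big((A^h)^2+|a^h|^2e_1\otimes e_1\big).
\]
The symmetric matrix $C^h$ is bounded in $L^2$, does not depend on $\hat x$, and has $C^h_{11}=0$. It is therefore of the form $H[0,0,\beta]$, with $\beta$ linear in $\hat x$ and bounded in $L^2$. Since $h\partial_1\beta^h\to0$ in distributions, there is $\beta_0$ with
\[
G=\big(\tfrac12|v'|^2-\hat x\cdot v''\big)e_1\otimes e_1+H[u_0,w_0,\beta_0].
\]
By \eqref{bend} and \eqref{uw}, $gK$ has the same form with $u,w,\beta_{r,v''}$ in place of $u_0,w_0,\beta_0$. Hence
\begin{equation}\label{GH}
G-gK=H[u_0-u,w_0-w,\beta_0-\beta_{r,v''}].
\end{equation}

\step{3}{proof of (ii) and (iii)}
Let $\xi,\eta\in C_c^\infty((0,T)\times I)$ and $\Psi\in C_c^\infty((0,T)\times I\times\R^2;\R^3)$. We use (b) with
\[
\phi=\xi(t,Y_1)e_1+\eta(t,Y_1)\chi(\hat Y/h)^\perp+h\Psi(t,Y_1,\hat Y/h).
\]
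Here $|\phi|+|\dot\phi|+h|D\phi|\le C$. After division by $h^2$, all terms except the stress integral over $\cG$ are $O(h)$. On $\cG$ the part of $D\phi(t,y)$ of order $1/h$ is skew. Thus $\mathbf 1_\cG\sym D\phi(t,y)$ is bounded, and it converges in measure by \eqref{good}. With \eqref{s1} we find
\[
\int_0^T\!\!\int_\Omega\cL G:\big(\xi'e_1+\eta'(\hat x+v)^\perp\,|\,\partial_2\Psi\,|\,\partial_3\Psi\big)\,dx\,dt=0,
\]
where the derivatives of $\Psi$ are evaluated at $(t,x_1,\hat x+v)$. Only $\partial_2\Psi$ and $\partial_3\Psi$ occur, on a bounded set, and $v$ is continuous. By approximation we may therefore take
\[
\Psi(t,x_1,z)=\beta(t,x_1,z-v)-\eta'\,\big(v^\perp\cdot(0,z)\big)e_1,\qquad\beta\in C_c^\infty((0,T)\times I\times\R^2;\R^3).
\]
Since $\cL G$ is symmetric, this gives $\iint\cL G:H[\xi,\eta,\beta]=0$. By density the identity holds for all $\xi,\eta,\beta$ as in Step 2. We also have
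\[
\iint\cL(gK):H[\xi,\eta,\beta]=\Y\int_0^Tr\int_I\xi'\,dx_1\,dt=0 .
\]
By \eqref{GH}, $\iint\cL(G-gK):(G-gK)=0$, so $G=gK$. The $(1,1)$ entry of \eqref{GH} now gives $u_0=u$. Taking the curl in $\hat x$ of the entries $(1,2)$ and $(1,3)$ gives $w_0=w$. The limits do not depend on the subsequence, which proves (ii). Assertion (iii) follows from \eqref{k2} and \eqref{s1}.

\step{4}{proof of (iv)}
Under \eqref{lin} we have $|DW|\le C\dist(\cdot,\SO)$. So $E^h:=h^{-2}DW(D_hy)$ is bounded in $L^\infty(0,T;L^2)$, and $\|E^h-h^{-2}\tau(D_hy)\|_{L^1}\le Ch$. Put $\bar E^h=\int_SE^h\,d\hat x$. Then $\bar E^h\wstar N(v)e_1\otimes e_1$, and by the symmetry of $\tau$ and \eqref{k2},
\begin{equation}\label{Bh}
\|\bar E^h-(\bar E^h)^T\|_{L^1}+\|B^h-A^h\bar E^h\|_{L^1}\le Ch .
\end{equation}
Let $k\in\{2,3\}$ and $\psi\in H^1_0((0,T)\times I)$. Testing \eqref{weak} with $x_k\psi e_l$ gives
\[
\Big|\int_0^T\!\!\int_I\bar E^h_{lk}\,\psi\,dx_1\,dt\Big|\le C\big(h^2\|\dot\psi\|_{L^2}+h\|\psi'\|_{L^2}\big).
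\]
We choose $\psi=\vartheta A^h_{ij}$ with $\vartheta\in C_c^\infty((0,T)\times I)$. By Lemma~\ref{kin} the right-hand side is $O(h)$. So $A^h_{ij}\bar E^h_{lk}\to0$ in distributions for $k=2,3$, and by \eqref{Bh} for all $(l,k)\ne(1,1)$. The remaining products $A^h_{i1}\bar E^h_{11}$ tend to $A_{i1}N(v)$, because $a^h$ converges strongly. Since $A^h\bar E^h$ is bounded in $L^\infty(0,T;L^2)$, (iv) follows from \eqref{Bh}.
\end{proof}

\section{Proof of the energy estimates}

\begin{proof}[Proof of Theorem~\ref{energy}]
We keep the notation $q=v^h-v$.

\step{1}{a lower bound for the energy}
Let $\se(F)=\sqrt{F^TF}-Id$. For all $F$ and all sufficiently small symmetric $H$,
\begin{equation}\label{tan}
W(F)\ge W(Id+H)+DW(Id+H):(\se(F)-H)+c\,|\se(F)-H|^2 .
\end{equation}
Indeed, let $d=\dist(F,\SO)$, so that $d\ge|\se(F)|$. If $d\le\delta_0$ with $\delta_0$ small, then $W(F)=W(Id+\se(F))$, and $W$ is uniformly convex on symmetric matrices near $Id$. If $d>\delta_0\ge|H|$, the right-hand side is at most $C|H|d+4cd^2$. This is at most $c_0d^2$ for small $c$ and $|H|$.

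Let $\tilde g=r-\hat x\cdot m(t,x_1)$ with $m$ bounded, and let $\tilde\cR^h$ be $\cR^h$ with $\tilde g$ in place of $g$. We apply \eqref{tan} with $H=h^2\tilde gK$ and integrate. By \eqref{K} and \eqref{s2},
\[
\frac1{h^4}\int_\Omega\langle W\rangle\ge\Y\int_\Omega\Big(\tilde gG^h_{11}-\frac{\tilde g^2}2\Big)+c\int_\Omega\langle|\se^h-\tilde gK|^2\rangle-C_m\eps_h ,
\]
where $c$ is independent of $m$. Expanding the kinetic energy around $(0,\dot v)$ and subtracting \eqref{bal} from (a), we obtain for a.e.\ $s$
\begin{equation}\label{rel}
c\,\tilde\cR^h(s)\le\Delta_h+\int_0^s(f,\dot q)\,dt-(\dot q,\dot v)-\Y\int_\Omega\tilde g(G^h_{11}-g)+\frac\Y2\int_\Omega(\tilde g-g)^2+C_m\eps_h .
\end{equation}
By \eqref{mom},
\begin{equation}\label{pair}
\int_\Omega\tilde g(G^h_{11}-g)\,dx=\frac r2\big(\|a^h\|^2-\|v'\|^2\big)+\big(Jm,(a^h-v')'\big).
\end{equation}

\step{2}{proof of (i)}
Choose $m$ smooth with $\sup_t\|m-v''\|\le\delta$. After an integration by parts, we see that \eqref{pair} tends to zero uniformly in $t$. For $\psi\in L^2((0,T)\times I)$ the functions $s\mapsto\int_0^s(\psi,\dot q)$ are equicontinuous and tend to zero pointwise, hence uniformly. So \eqref{diff} gives $\esssup_s|(\dot q,\varphi)|\to0$ for each fixed $\varphi\in C^1([0,T];X)$. By density the same holds for $\varphi=\dot v$. Since $\cR^h\le2\tilde\cR^h+C\delta^2$, (i) follows from \eqref{rel} as $h\to0$ and then $\delta\to0$.

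\step{3}{the estimate in (ii)}
Now take $m=v''$ and write $N=N(v)=\Y r$. In \eqref{pair} we integrate by parts and replace $a^h$ by $(v^h)'$. This gives
\[
\Y\int_\Omega g(G^h_{11}-g)\,dx=(\cA v-Nv'',q)+\frac N2\|q'\|^2+O(h).
\]
With $\mathcal X=(\dot q,\dot v)+(\cA v-Nv'',q)$, inequality \eqref{rel} implies
\[
c\,\cR^h(s)\le\Delta_h+\int_0^s(f,\dot q)\,dt-\mathcal X(s)+C\eps_h .
\]
We compute $\mathcal X$ from \eqref{diff} with $\varphi=\dot v$ and from $\cA v-Nv''=f-\ddot v$:
\[
\mathcal X(s)=\mathcal X(0)+\int_0^s\big((f,\dot q)+\mathcal Q\big)dt+O\Big(\eps_h+\int_0^s\!\!\int_{\Lambda_h}|G^h|\Big).
\]
Here $|\mathcal X(0)|\le Cd_h$ and
\begin{align*}
\mathcal Q&=(N(v^h)-N)(v^h,\dot v'')-\dot N\,(v'',q)\\
&=-\frac\Y{2L}\Big(\|q'\|^2\big((v^h)',\dot v'\big)+2(v',q')(q',\dot v')\Big).
\end{align*}
Thus $|\mathcal Q|\le C\|q'\|^2$. By \eqref{mom}, \eqref{k2} and \eqref{s2},
\[
\|q'\|\le C\|(a^h-v')'\|_{L^1}+Ch\le C\|G^h_{11}-g\|_{L^1}+Ch\le C\big((\cR^h)^{1/2}+h\big).
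\]
Again by \eqref{s2},
\begin{equation}\label{layer}
\int_{\Lambda_h}|G^h-gK|\,dx\le C\big(h^{1/2}(\cR^h)^{1/2}+h^{3/2}\big).
\end{equation}
As $g$ is bounded, $\int_{\Lambda_h}|G^h|\le C(\cR^h+h)$. Altogether,
\[
c\,\cR^h(s)\le\Delta_h+C(\eps_h+d_h)+C\int_0^s\cR^h\,dt,
\]
and Gronwall's lemma gives the estimate.

\step{4}{the data in (ii)}
We use the usual recovery sequence (cp.\ \cite{MM}), cut off at the ends. Evaluate \eqref{uw} at $t=0$. Choose $\beta^0$ linear in $\hat x$ with $H[0,0,\beta^0]=\frac12(A^2+|v'|^2e_1\otimes e_1)$. Set $y^h_S=h(0,v^S)$ and
\[
y^h_P=(x_1+h^2u,\,h\hat x+hv)+h^2A(0,\hat x)+h^3\theta_h\big(\beta_{r,v''}+\beta^0\big).
\]
Then $D_hy^h_P=Id+hA+h^2\Gamma_0$ with $\Gamma_0$ uniformly bounded. Hence $\se^h(D_hy^h_P)=\sym\Gamma_0-\frac12A^2+O(h)$. This is bounded on $\Lambda_h$, and by \eqref{bend} it equals $gK+O(h)$ outside $\Lambda_h$. So $|\Delta_h|\le C\eps_h$ and $d_h\le Ch^2$.

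\step{5}{proof of (iii)}
Choose $\psi\in C_c^\infty(S)$ with $\int\psi=1$ and $\int\hat x\psi=0$. Choose $\alpha\in C^\infty([0,\infty))$ with $\alpha(0)=0$, $\alpha'(0)=-1$ and $\alpha=0$ on $[1,\infty)$. Define
\[
\Xi=\begin{pmatrix}\alpha\dive(\hat K\nabla\psi)&-\alpha'(\hat K\nabla\psi)^T\\-\alpha'\hat K\nabla\psi&\alpha''\psi\hat K\end{pmatrix},
\]
where $\alpha,\alpha',\alpha''$ are evaluated at $x_1/h$. This field is symmetric and bounded, and $\dive_h\Xi=0$. It is supported in $\{x_1\le h\}$ and vanishes near $I\times\partial S$. Since $U=0$ for $x_1=0$, we have $\int_\Omega\Xi:D_hU=0$. On $\Lambda_h$ we have $|A^h|^2\le Ch$, because $A^h$ is bounded in $H^1_0$. Hence $\int_\Omega\Xi:G^h=O(h^2)$.

On the support of $\Xi$, the function $g$ differs by $O(h)$ from the affine function $r-\hat x\cdot v''(t,0)$. Moreover, $\int_0^\infty\alpha'=0$ and $\int_0^\infty\alpha''=1$. It follows that
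\[
\int_\Omega\Xi:gK\,dx=h|\hat K|^2r+O(h^2).
\]
Comparison with \eqref{layer} gives $h|\hat K|^2r\le C(h^{1/2}(\cR^h)^{1/2}+h^{3/2})$, which is (iii).
\end{proof}

\section{Proof of the existence theorem}

\begin{proof}[Proof of Theorem~\ref{exist}]
Throughout this proof $h$ is fixed.

\step{1}{truncation of the energy}
Let $\Theta$ be smooth, concave and nondecreasing, with $\Theta(s)=s$ for $s\le1$ and $\Theta$ constant on $[2,\infty]$. For $j\ge3$ set
\[
W_j(F)=j\,\Theta(W(F)/j)+\big(|F|-\sqrt j\big)_+^2,\qquad\tau_j(F)=DW_j(F)F^T .
\]
The first summand is $C^1$ and constant outside a compact set. It lies between $\min\{W,j\}$ and $W$. Distinguishing the cases $|F|\le2\sqrt j$ and $|F|>2\sqrt j$, we find $W_j\ge c_2\dist^2(\cdot,\SO)$. Together with (W4), $\Theta'\le1$ and $s\Theta'(s)\le\Theta(s)$, this gives $|\tau_j|\le c_3(1+W_j)$. The constants $c_2,c_3$ depend only on $W$.

Each $DW_j$ is the sum of a Lipschitz map and a continuous map with compact support. So a mollification $\tilde W_j$ of $W_j$ has Lipschitz gradient and can be chosen with
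\[
|D\tilde W_j-DW_j|\le1/j,\qquad|\tilde W_j-W_j|\le(1+|F|)/j .
\]

\step{2}{viscous approximation}
Consider
\[
h^2\ddot y_j-\dive_h\big(D\tilde W_j(D_hy_j)+j^{-1}D_h\dot y_j\big)=h^3(0,f)
\]
with the data and boundary conditions of \eqref{3d}. Let $V$ be the space of $H^1$ fields that vanish at the ends. This is a heat equation for $\dot y_j$, with a source in $V^*$ that is Lipschitz in $\int_0^t\dot y_j\in V$. A contraction argument in $L^2(0,t_0;V)$, with $t_0$ independent of the data, gives a global solution with $\dot y_j\in L^2(0,T;V)\cap H^1(0,T;V^*)$. Write $F_j=D_hy_j$ and
\[
\mathcal F_j=\int_\Omega\Big(\frac{h^2}2|\dot y_j|^2+W_j(F_j)\Big)dx .
\]
We test with $\dot y_j$ and note that $\limsup_j\int W_j(D_hy_P^h)\le\int W(D_hy_P^h)$. Gronwall's lemma shows that $\mathcal F_j$ is bounded and that
\begin{equation}\label{Fj}
\mathcal F_j(s)+\frac1j\int_0^s\|D_h\dot y_j\|_{L^2}^2\,dt\le h^4\cE_0^h+h^3\int_0^s\!\!\int_\Omega(0,f)\cdot\dot y_j\,dx\,dt+o(1).
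\end{equation}
Next we test with $\phi(t,y_j)$. The viscous term is $O(j^{-1/2})$ by \eqref{Fj}. So the left-hand side of (b), written with $y_j$ and $\tau_j(F_j)$, tends to zero uniformly in $s$.

\step{3}{passage to the limit}
Along a subsequence, $y_j\to y$ in $C([0,T];L^2)$ and weakly* in $L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$. We may assume that $F_j$ generates a Young measure $\nu$, whose barycenter is $D_hy$, and that $\mathcal F_j\wstar\mathcal F$ in $L^\infty(0,T)$. Since $\min\{W,n\}\le W_j$ for $j\ge n$, lower semicontinuity gives
\[
\cD:=\mathcal F-\int_\Omega\Big(\frac{h^2}2|\dot y|^2+\langle W\rangle\Big)dx\ge0 .
\]
Condition (a) follows from \eqref{Fj}.

Let $\chi_n=\min\{1,(2-W/n)_+\}$ for $n\ge1$. For large $j$, the functions $\chi_nW_j=\chi_nW$ and $\chi_n\tau_j=\chi_n\tau$ are continuous with compact support. Where $\chi_n<1$ we have $W_j\ge1$, and so $|\tau_j|\le2c_3W_j$. In the momentum balance for $y_j$ we set aside the two terms
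\[
(1-\chi_n)\tau_j(F_j):D\phi\qquad\text{and}\qquad h^2(\dot y_j-\dot y)\cdot D\phi\,(\dot y_j-\dot y).
\]
Since $y_j$ converges strongly, the remaining terms converge weakly* in $s$ to their counterparts in (b), with $\langle\chi_n\tau\rangle$ in place of $\langle\tau\rangle$. The spatial integral of the two terms set aside is at most $2\max\{1,c_3\}\|D\phi(t)\|_{L^\infty}$ times
\[
\int_\Omega\Big(\frac{h^2}2|\dot y_j-\dot y|^2+(1-\chi_n)W_j(F_j)\Big)dx\ \wstar\ \cD+\int_\Omega\langle(1-\chi_n)W\rangle\,dx .
\]
Letting $j\to\infty$ and then $n\to\infty$ proves (b) for every $\kappa\ge2\max\{1,c_3\}$.

Finally, take finitely many disjoint sets $Q\subset\Omega$ that are cubes in the variables $(x_1,h\hat x)$. By Lemma~\ref{rig},
\[
\sum_Q\int_Q|F_j-(F_j)_Q|^2\,dx\le\frac{C_{\rm rig}}{c_2}\int_\Omega W_j(F_j)\,dx ,
\]
where $(F_j)_Q$ is the mean value. These means converge to $(D_hy)_Q$ for every $t$. Any weak* limit of $\int_\Omega W_j(F_j)$ is at most $\int_\Omega\langle W\rangle+\cD$. Hence, for a.e.\ $t$,
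\[
\sum_Q\int_Q\langle|F-D_hy|^2\rangle\le\sum_Q\int_Q\langle|F-(D_hy)_Q|^2\rangle\le\frac{C_{\rm rig}}{c_2}\Big(\int_\Omega\langle W\rangle+\cD\Big).
\]
Exhausting $\Omega$ gives (c) for every $\kappa\ge C_{\rm rig}/c_2$.
\end{proof}

\appendix
\section{Auxiliary results}

The three lemmas below are known. The first part of the next one is \cite[Theorem 3.1]{FJM}. For the second part see \cite{MM}, \cite[Section 2]{DM} or \cite[Proposition 3.2]{CS}.

\begin{lemma}\label{rig}
There is a constant $C_{\rm rig}$ such that for every cube $Q\subset\R^3$ and every $y\in H^1(Q;\R^3)$,
\[
\min_{R\in\SO}\int_Q|Dy-R|^2\le C_{\rm rig}\int_Q\dist^2(Dy,\SO).
\]
Let $y\in H^1(\Omega;\R^3)$ equal $(x_1,h\hat x)$ for $x_1\in\{0,L\}$, and let $\|\dist(D_hy,\SO)\|_{L^2}\le C_1h^2$ with $h$ small. Then there is $R\in H^1(I;\SO)$ with $\|D_hy-R\|_{L^2}\le Ch^2$ and $\|R-Id\|_{L^\infty}\le Ch$, where $C=C(C_1,S,L)$.
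\end{lemma}

\begin{lemma}[cp.\ \cite{Ball73}]\label{wp}
For $v^P\in H^2_0$, $v^S\in L^2$ and $f\in L^2((0,T)\times I)$, problem \eqref{beam} has a unique weak solution in $C([0,T];H^2_0)\cap C^1([0,T];L^2)$, and \eqref{bal} holds.
\end{lemma}

\begin{proof}
The map $v\mapsto N(v)v''$ is Lipschitz from bounded sets of $H^2_0$ into $L^2$. Duhamel's formula for $\ddot v+\cA v$ therefore gives a unique local solution. The linear energy identity and $\frac d{dt}\|v'\|^2=-2(v'',\dot v)$ give \eqref{bal}, which excludes blow-up.
\end{proof}

\begin{lemma}[cp.\ \cite{Lions}]\label{hidden}
Let $\varphi$ be a smooth solution of $\ddot\varphi+\cA\varphi=0$ with values in $X$. Then
\[
\int_0^T\big(|\varphi''(t,0)|^2+|\varphi''(t,L)|^2\big)dt\le C\sup_t\big(\|\varphi\|_{H^2}^2+\|\dot\varphi\|^2\big).
\]
\end{lemma}

\begin{proof}
Multiply the equation for $\varphi_k$ by $(x_1-L/2)\varphi_k'$ and integrate over $I$. This gives
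\[
\frac{\Y J_kL}4\big(\varphi_k''(0)^2+\varphi_k''(L)^2\big)=\frac d{dt}\big(\dot\varphi_k,(x_1-\tfrac L2)\varphi_k'\big)+\frac12\|\dot\varphi_k\|^2+\frac{3\Y J_k}2\|\varphi_k''\|^2 .
\]
Integration in time proves the claim.
\end{proof}

\end{document}
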